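# A short proof of Louder's theorem on surface groups and limit groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Louder proved that, for every $k$, surface groups admit noninjective maps to limit groups that kill no essential curve with at most $k$ self-intersections. In genus two his target is a limit group over the figure-eight knot group. We give one explicit, elementary construction that covers both cases. It uses no actions on real trees and no structure theory of limit groups.

## 1. Introduction

Let $G$ be a group. A finitely generated group $L$ is a *$G$-limit group* if every finite subset of $L$ is mapped injectively by some homomorphism $L\to G$. A *limit group* is an $F$-limit group, where $F$ is free of rank two. Let $\Gamma$ be the fundamental group of the figure-eight knot complement.

A closed curve on a surface is *essential* if it is not null-homotopic. It is *$k$-simple* if it is freely homotopic to a curve with at most $k$ double points and no triple points.

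**Theorem 1** (Louder [Lo, Theorem 1]). *Let $S$ be a compact orientable surface and let $k\ge0$. Suppose that either*

* *$G=F$ and $S$ has genus at least three, or*
* *$G=\Gamma$ and $S$ has genus at least two.*

*Then there are a $G$-limit group $L$ and a noninjective homomorphism $\pi_1(S)\to L$ that kills no essential $k$-simple curve.*

### Previous work

Louder's proof is the only proof of the full statement that I know of. In genus at least three it passes to a limiting action on a real tree, runs the Rips machine, and analyses the resulting band complexes case by case. Genus two needs a second limiting argument, over a relatively hyperbolic group, together with Dunwoody folding. The targets are recognised as limit groups by Sela's theorem on strict maps.

There are other arguments for simple curves. Cooper and Manning [CM], Mann [Man] and Button [Bu] construct noninjective representations in $SL(2,\mathbb C)$ or $PSL(2,\mathbb R)$ that kill no essential simple curve. Calegari [Ca] certifies examples close to Louder's, for $k=0$, by a short argument with stable commutator length. He also indicates a method for larger $k$. It needs the stable commutator lengths of certain words to approach $3/2$, which he reports as an experimental observation.

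### What is new

We keep Louder's plan: find a suitable noninjective map on a planar subsurface, extend it by reflection, and control arcs by commutators. Our map in genus two is also essentially his. The new part is the verification, which replaces both limiting arguments by two observations.

1. A curve of bounded complexity cannot wind many times in a row around a hole (Lemma 2).
2. For the explicit substitution (4) below, every essential curve in the kernel does wind many times in a row around a hole (Proposition 4).

For $G=F$ the second observation is free reduction. For $G=\Gamma$ it needs a short ping-pong argument. We then pass to the closed surface by G. Baumslag's method of twisting and folding [Ba] (see also [BGSS]), which produces a limit group straight from the definition. The construction has one parameter $N$, and $N=8k+13$ works.

Sections 2–4 contain the whole proof. Section 5 is an independent supplement. It shows that $G=F$ is impossible in genus two, which answers Question 2 of [Lo].

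### Facts used

Besides elementary topology and hyperbolic geometry of surfaces, the proof of Theorem 1 uses two classical facts.

**(A)** The group $\Gamma=\langle s,t\mid tst^{-1}st=sts^{-1}ts\rangle$ is isomorphic to a torsion-free discrete subgroup of $PSL(2,\mathbb C)$ [Ri]. So is $F$.

**(B)** In such a subgroup, each $u\neq1$ has fixed points $u^+,u^-$ on the Riemann sphere, equal if $u$ is parabolic, and $u^n\to u^+$ locally uniformly away from $u^-$. Elements that do not commute have no common fixed point [Be, §§4.3, 5.1].

## 2. Winding around a hole

Let $P$ be a disc with $g\geq2$ holes, with a base point $*$ on the outer boundary. Choose disjoint arcs $\delta_0,\dots,\delta_{g-1}$, the *cuts*, joining the holes to the outer boundary. Number them in order along that boundary, starting from $*$. Cutting along them gives a disc $\Delta$.

The group $\pi_1(P,*)$ has a dual free basis $y,x_1,\dots,x_{g-1}$, and the word of a loop is read from its signed crossings with the cuts. The letter $y$ corresponds to $\delta_0$.

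Let $\|w\|$ be the largest $n\geq 0$ such that $y^n$ or $y^{-n}$ is a subword of the reduced word $w$. Clearly
$$\|vw\|\le\|v\|+\|w\|.$$

An *edge loop of length $\ell$* is a closed path of $\ell$ edges, counted with repetition, in some finite graph embedded piecewise smoothly in $P$. The graph is arbitrary and may depend on the loop.

**Lemma 2.** *An edge loop of length $\ell$ is freely homotopic to an element $w\in\pi_1(P,*)$ with $\|w\|\le\ell$.*

*Proof.* We first show that $\|\sigma\|\le1$ for every simple loop $\sigma$ based at $*$. Choose a simple representative that meets $\partial P$ only at $*$ and crosses the cuts transversely, as few times as possible. The cuts divide it into chords of $\Delta$, disjoint except at $*$. No chord has both ends on the same copy of a cut, since an innermost such chord could be pushed across the cut. Hence the word read from $\sigma$ is reduced.

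Suppose this word contains $y^{\pm2}$. Then some chord joins the two copies of $\delta_0$. It cuts off a rectangle whose opposite side is the boundary of the hole. Every chord in this rectangle also joins the two copies of $\delta_0$. So both ends of the chord nearest the hole are copies of the same point, namely the point of $\sigma\cap\delta_0$ nearest the hole. This chord closes up to a circle contained in $\sigma$ and missing $*$, which is absurd.

Now take an edge loop of length $\ell$ in a graph $Y$. We may assume that $Y$ is connected and lies in the interior of $P$. Join $*$ to a vertex of $Y$ by an embedded arc otherwise disjoint from $Y$. Let $T$ be the union of this arc and a spanning tree of $Y$.

For an oriented edge $e$, let $\sigma_e$ be the loop that runs from $*$ to $e$ in $T$, traverses $e$, and returns in $T$. If $e\subset T$, it is trivial. Otherwise it is an embedded circle with a tail, and it becomes simple when the tail is split into two parallel strands. Thus $\|\sigma_e\|\le1$. Our edge loop is freely homotopic to a product of $\ell$ such loops. ∎

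## 3. The substitution

Both of our groups $G$ have two generators $a,b$. For $F$, take a basis. For $\Gamma$, take $a=s$ and $b=ts^{-1}$, so that the relation in (A) becomes
$$aba^{-1}=b\,(a^{-1}ba)^{-1}\,b^2. \tag{1}$$

**Lemma 3.** *Let $W=a^{e_1}b^{j_1}a^{e_2}\cdots b^{j_{m-1}}a^{e_m}$, with $m\ge1$ and $e_i=\pm1$. Suppose that every $j_i\ne0$, and that $|j_i|\ge3$ whenever $e_i=e_{i+1}$. Then $W\notin\langle b\rangle$ in $G$.*

*Proof.* For $G=F$ this is clear, because $W$ is reduced.

For $G=\Gamma$, put $c=aba^{-1}$ and $d=a^{-1}ba$. Relation (1) says
$$c=bd^{-1}b^2,\qquad\text{or equivalently}\qquad d=b^2c^{-1}b.$$
So $\Gamma=E\rtimes\langle a\rangle$, where $E$ is a free group with the two bases $(d,b)$ and $(b,c)$, and conjugation by $a$ carries the first basis to the second. Let $\Gamma$ act on the set $E$, with $E$ acting by left multiplication and $a$ by conjugation.

Let $D_1\subset E$ consist of the elements whose reduced word in $b,c$ begins with $c^{\pm1}$. Let $D_{-1}$ consist of those whose reduced word in $d,b$ begins with $d^{\pm1}$. Neither set meets $\langle b\rangle$. Since $a$ renames the letters $(d,b)$ as $(b,c)$, for $e=\pm1$ we have
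$$a^eb^j\cdot D_{-e}\subset D_e\qquad(j\ne0). \tag{2}$$

Substituting $c=bd^{-1}b^2$ in a reduced word in $b,c$ cancels no letter $d^{\pm1}$, because the nonzero power of $b$ between successive letters $c^{\pm1}$ of opposite signs is unchanged. Hence $D_1\subset bD_{-1}\cup b^{-2}D_{-1}$. In the same way, $D_{-1}\subset b^2D_1\cup b^{-1}D_1$. Together with (2), this gives
$$a^eb^j\cdot D_e\subset D_e\qquad(|j|\ge3). \tag{3}$$

The last letter $a^{e_m}$ of $W$ sends the point $b\in E$ into $D_{e_m}$. Applying (2) and (3) from right to left, we see that $W$ sends $b$ into $D_{e_1}$. No power of $b$ does this. ∎

Fix an integer $N\ge2$ and define $\rho\colon\pi_1(P)\to G$ by
$$\rho(y)=b,\qquad \rho(x_i)=b^{iN}a\,b^{iN}\quad(1\le i\le g-1). \tag{4}$$

**Proposition 4.** *The map $\rho$ kills no essential edge loop of length less than $N$. It is noninjective if $G=F$ and $g\ge3$, or if $G=\Gamma$ and $g\ge2$.*

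*Proof.* By Lemma 2, it suffices for the first claim to show that $\rho(w)\ne1$ for every reduced word $w\neq 1$ with $\|w\|<N$. This is clear if $w$ is a power of $y$.

Otherwise, consider two successive $x$-letters of $w$. They form a subword $x_p^{e}y^jx_q^{e'}$ with $e,e'=\pm1$ and $0\le|j|<N$. This contributes $a^eb^Ja^{e'}$ to $\rho(w)$, where
$$J=j+(ep+e'q)N.$$

* If $e=e'$, then $|J|>N\geq 2$.
* If $e=-e'$ and $p\ne q$, then $|J|\ge N-|j|>0$.
* If $e=-e'$ and $p=q$, then $J=j$, which is nonzero because $w$ is reduced.

So $\rho(w)\in\langle b\rangle W\langle b\rangle$ for a word $W$ as in Lemma 3, and $\rho(w)\ne1$.

If $g\ge3$, then $\rho$ kills $x_2^{-1}y^Nx_1y^N$. If $G=\Gamma$, then $\rho$ sends the free basis $y^{-N}x_1y^{-N},\,y$ of $\langle x_1,y\rangle$ to the pair $a,b$, which satisfies the nontrivial relation (1). ∎

## 4. Proof of Theorem 1

We need a form of Baumslag's lemma [Ba]. We include the standard dynamical proof (compare [CCGS, Lemma 3.2]).

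**Lemma 5.** *Let $u_1,\dots,u_m,v\in G$, and put $w_n=u_1^n\cdots u_m^nv$.*

*(a) If $m\ge1$, no $u_i$ is trivial, and no $u_i$ commutes with $u_{i+1}$, then $w_n\ne1$ for all large $n$.*

*(b) In general, either $w_n=1$ for all $n$, or $w_n\ne1$ for all large $n$.*

*Proof.* (a) Choose a point $z$ of the Riemann sphere with $z\ne u_1^+$ and $v(z)\ne u_m^-$. By (B), $u_{i+1}^+\ne u_i^-$ for each $i<m$. Descending induction on $i$ therefore gives $u_i^n\cdots u_m^nv(z)\to u_i^+$. So $w_n(z)\to u_1^+\ne z$.

(b) Delete trivial $u_i$, and merge commuting neighbours using $u^nu'^n=(uu')^n$, for as long as possible. At the end either (a) applies, or $m=0$ and $w_n$ is constant. ∎

### The group $L$

Suppose first that $S$ is closed, of genus $g$. Write $S=P\cup P'$ as the double of $P$, and move the base point into the interior of $P$. Let $r\colon S\to P$ be the folding map, which is the identity on $P$ and a homeomorphism on $P'$. Let $\tau$ be the product of the Dehn twists about the components of $\partial P$, supported in collars on the $P'$ side. Take $N=8k+13$ in (4), and put
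$$f_n=\rho\circ r_*\circ\tau_*^n\colon\pi_1(S)\to G,\qquad L=\pi_1(S)\Big/\bigcap_{n\ge1}\ker f_n .$$

Since $r$ is a retraction, $\pi_1(P)$ is a subgroup of $\pi_1(S)$. Every $f_n$ restricts to $\rho$ on it. So $\pi_1(S)\to L$ is noninjective, by Proposition 4.

### $L$ is a $G$-limit group

Let $\gamma$ be a based loop that crosses $\partial P$ transversely $m$ times. Let $\gamma_i$ be its initial segment up to the $i$-th crossing. Let $C_i$ be the loop that starts at this crossing and runs once around its component of $\partial P$, in the direction of the twist.

Up to homotopy, $\tau^n$ inserts $C_i^n$ at the $i$-th crossing. Hence
$$f_n(\gamma)=u_1^n\cdots u_m^n\,\rho r_*(\gamma),\qquad\text{where } u_i=\rho r_*(\gamma_iC_i\gamma_i^{-1}). \tag{5}$$
By Lemma 5(b), each nontrivial element of $L$ survives under the induced map $f_n\colon L\to G$ for all large $n$. So any finite subset of $L$ is mapped injectively for large $n$, and $L$ is a $G$-limit group.

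### No essential $k$-simple curve is killed

Give $S$ a hyperbolic metric in which $\partial P$ is geodesic. An essential curve with at most $k$ double points is freely homotopic to a power of a primitive closed geodesic $\gamma$. As $G$ is torsion-free, it suffices to find $n$ with $f_n(\gamma)\ne1$.

As is well known, $\gamma$ has at most $k$ self-crossings, counted as unordered pairs of parameters. Indeed, self-crossings correspond to $\pi_1(S)$-orbits of pairs of lifts to $\mathbb H^2$ with linked endpoints. Lifts of the original curve with those endpoints must meet, and different orbits give different double points. Thus $\gamma$ passes through multiple points at most $2k$ times.

*Case 1: $\gamma$ lies in $P$ or in $P'$.* Then $\tau$ preserves its free homotopy class, and $r(\gamma)$ is an essential edge loop of length at most $\max(2k,1)<N$. By Proposition 4, $f_n(\gamma)\ne1$.

*Case 2: $\gamma$ crosses $\partial P$.* It does so transversely, $m\ge2$ times. Connect it to the base point by a path in the interior of $P$, and use the notation of (5). For $1\le i<m$, let $\alpha$ be the subarc of $\gamma$ between crossings $i$ and $i+1$, and consider the commutator loop
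$$\lambda=[\,C_i,\ \alpha C_{i+1}\alpha^{-1}\,].$$
It lies in $P$ or in $P'$.

The loop $\lambda$ is essential. To see this, lift $\alpha$ to $\mathbb H^2$. Its ends lie on two lifts of components of $\partial P$, and these are distinct because transverse geodesics meet only once. They are the axes of $C_i$ and $\alpha C_{i+1}\alpha^{-1}$, so these two elements do not commute.

Regard $\alpha\cup C_i\cup C_{i+1}$ as an embedded graph whose vertices are the endpoints and multiple points of $\alpha$. The path $\alpha$ has at most $2k+1$ edges, and each of $C_i,C_{i+1}$ has at most two. So $r(\lambda)$ is an essential edge loop of length at most
$$4(2k+1)+4\cdot2=8k+12<N.$$
By Proposition 4, $\rho$ does not kill it. Its image is conjugate to $[u_i,u_{i+1}]$, so $u_i$ and $u_{i+1}$ do not commute. In particular neither is trivial. Lemma 5(a) and (5) now give $f_n(\gamma)\ne1$ for large $n$.

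This proves Theorem 1 for closed surfaces.

### Surfaces with boundary

If $S$ has boundary, attach a one-holed torus to each boundary component. This gives a closed surface $\hat S$ with $\pi_1(S)\le\pi_1(\hat S)$. Apply the construction to $\hat S$.

Put $h=3$ if $G=F$, and $h=2$ if $G=\Gamma$. The kernel element found in Proposition 4 involves only $y,x_1,\dots,x_{h-1}$. It therefore lies in a disc with $h$ holes cut off from $P$ by an arc. The preimage of this piece under $r$ is a subsurface $\Sigma\subset\hat S$ of genus $h$ with one boundary component.

The surface $S$ also contains a subsurface of this type. By the classification of surfaces, after a homeomorphism of $\hat S$ we may assume that $\Sigma\subset S$. The restriction of $\pi_1(\hat S)\to L$ to $\pi_1(S)$ is then noninjective and kills no essential $k$-simple curve. ∎

## 5. Supplement: genus two needs a nonfree target

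Louder asks [Lo, Question 2] whether the following statement holds. I have not seen the answer recorded. It shows that the genus bound for $G=F$ in Theorem 1 is sharp.

**Theorem 6.** *Let $S$ be the closed orientable surface of genus two. Every noninjective homomorphism from $\pi_1(S)$ to a limit group kills an essential simple closed curve.*

We use two known facts [LR, Lemmas 2.1 and 2.2]. A free quotient of $\pi_1(S)$ has rank at most two, and every epimorphism $\pi_1(S)\to F$ is induced by an identification of $S$ with the boundary of a handlebody. The shortest-curve argument below is classical; compare [Mas] and [MY].

*Proof.* Suppose that $f$ is a counterexample, and fix a hyperbolic metric on $S$. Choose $\ell$ greater than the lengths of some closed geodesic killed by $f$ and of some separating simple closed geodesic. There are only finitely many closed geodesics of length at most $\ell$. So we can compose $f$ with a map to $F$ to obtain a homomorphism $f'$ that kills one of them, but none of the simple ones.

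A separating simple curve is a commutator, so the image of $f'$ is nonabelian, hence free of rank two. The cover $\tilde S$ corresponding to $\ker f'$ is therefore the boundary of the universal cover of a handlebody. In particular it is planar.

Let $\beta$ be a shortest closed geodesic in $\tilde S$. Its length is at most $\ell$. It is simple, since otherwise it would contain a shorter essential loop. No nontrivial deck transformation preserves $\beta$, since the deck group is torsion-free and acts properly.

If a different translate of $\beta$ met $\beta$, then by planarity they would cross at two points at least. Take on each curve the shorter arc between two such points. These are distinct geodesic arcs, so they form an essential loop. This loop has corners and is no longer than $\beta$, so its geodesic representative is strictly shorter than $\beta$, which is impossible.

Hence $\beta$ projects to a simple closed geodesic of length at most $\ell$ that is killed by $f'$. This is a contradiction. ∎
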